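\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\gra{\mathfrak{a}}
\newcommand\grg{\mathfrak{g}}
\newcommand\grp{\mathfrak{p}}
\newcommand\hg{\widehat{g}}
\newcommand\hA{\widehat{A}}
\newcommand\hW{\widehat{W}}
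\newcommand\Waff{W_{\mathrm{aff}}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Cartan decomposition for polynomial loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Kazhdan proved a Cartan decomposition for holomorphic loops in a complex reductive group, and expected it to fail for polynomial loops. We classify the polynomial double cosets. Those contained in a given holomorphic one correspond to certain parabolic reductions of a bundle on an elliptic curve, taken modulo a compact group. In particular the decomposition fails for every non-abelian group. We also determine exactly which growth conditions on loops are compatible with the decomposition, treat real and twisted loop groups, and give a finite-dimensional normal form for double cosets in every complex Kac--Moody group.
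\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Complex groups}
Throughout, $G$ is a connected reductive group over $\CC$ with a maximal compact subgroup $K$, and $g\mapsto g^*$ is the antiholomorphic anti-involution for which $K=\{g\mid g^*=g^{-1}\}$. Fix a $*$-stable maximal torus $T$ and a Borel subgroup $B\supset T$. Let $\Lambda\supset Q^\vee$ be the coweight lattice of $T$ and the coroot lattice, $W$ the Weyl group, and $2\rho$ the sum of the positive roots. Put
$$
\grp=\{X\in\grg\mid X^*=X\},\quad \gra=\Lambda\otimes\RR\subset\grp,\quad
\hW=W\ltimes\Lambda,\quad \Waff=W\ltimes Q^\vee .
$$

Representations $V$ of $G$ are algebraic and finite-dimensional, and carry a $K$-invariant Hermitian form. We write $\|g\|_V$ for the operator norm, and $\|g\|$ for the norm in a fixed faithful self-dual representation, so that $\|g^{-1}\|=\|g\|$. For $\nu\in\gra$ let $\mu_V(\nu)$ be the maximum of $\la\chi,\nu\ra$ over the weights $\chi$ of $V$. These numbers determine the $W$-orbit of $\nu$.

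\subsection{Loop groups and their compact forms}
Let $LG_{hol}$ be the group of holomorphic maps $\CC^*\to G$ and let $LG_{pol}=G(\CC[z,z^{-1}])$. With $\bullet$ standing for either subscript, set $\cG_\bullet=LG_\bullet\rtimes\CC^*$, where $(g,q)(g',q')=(g(z)g'(qz),qq')$. The rules $g^*(z)=g(1/\bar z)^*$ and $(1,q)^*=(1,\bar q)$ define an anti-involution of $\cG_\bullet$. The elements with $x^*=x^{-1}$ form a subgroup $\cK_\bullet=LK_\bullet\rtimes S^1$. We put $\eta(x)=xx^*$. For $x=(h,q)\in\cG_{pol}$ we denote by $\pole_V(x)$ the order of the pole of $h$ at $z=0$ in the representation $V$.

Fix a real number $q>1$ and define
$$
\cG_\bullet(q)=\{(g,q)\mid g\in LG_\bullet\},\qquad
\cD_\bullet=LK_\bullet\backslash\cG_\bullet(q)/LK_\bullet .
$$
The $\cK_\bullet$-double cosets whose rotation part has modulus $q$ are the orbits of $S^1$, acting by conjugation, on $\cD_\bullet$. So it is enough to study $\cD_\bullet$. For $u\in\grp$ set $a_u=(q^u,q)$. The main theorem of \cite{BK} states that
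\begin{equation}\label{E:BK}
\cG_{hol}(q)=\bigcup_{u\in\gra}LK_{hol}\,a_u\,LK_{hol},
\end{equation}
and that $\cD_{hol}=\gra/\hW$. We shall use only \eqref{E:BK}. The authors of \cite{BK} ask whether the same is true for polynomial loops. They expect a negative answer, but have no counterexample. Our first goal is to compute $\cD_{pol}$.

\subsection{Bundles on an elliptic curve}
Let $p=q^2$ and $E=\CC^*/p^{\ZZ}$. An element $x=(h,p)\in\cG_{hol}$ defines a $G$-bundle $\cP_x$ on $E$, whose local sections are the solutions of $s(z)=h(z)s(pz)$. For $x=a_u^2$ we denote it by $\cP_u$. The centralizer $K_u$ of $a_u$ in $LK_{hol}$ acts on $\cP_u$. It is a compact group, isomorphic to the centralizer of $e^{2\pi iu}$ in $K$ (Lemma~\ref{L:polar}).

Let $\nu\in\Lambda\otimes\QQ$ be dominant, and let $P_\nu\supset T$ be the parabolic subgroup whose roots satisfy $\la\alpha,\nu\ra\le0$. In each representation $V$ it preserves the sums $V_{\le\lambda}$ of the weight spaces with $\la\chi,\nu\ra\le\lambda$. A holomorphic reduction of a $G$-bundle $\cP$ to $P_\nu$ therefore gives an increasing filtration of each associated bundle $\cP_V$. We call it a \emph{$\nu$-reduction} if every non-zero $\gr_\lambda\cP_V$ is semi-stable of slope $\lambda$. The slopes are thus ordered in the way opposite to the Harder--Narasimhan filtration. Let $\Red_\nu(u)$ be the set of $\nu$-reductions of $\cP_u$.

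Finally, for $w\in\Waff$ some power $w^n$ is represented by a loop $z^{-n\nu'}$. The dominant element $\nu_w$ of $W\nu'$ is the \emph{Newton point} of $w$.

\begin{Thm}\label{T:main}
Let $u\in\gra$.
\begin{enumerate}
\item The fiber of $\cD_{pol}\to\cD_{hol}$ over the class of $a_u$ is in canonical bijection with
$$
\bigsqcup_\nu\ \Red_\nu(u)/K_u .
$$
\item $\Red_0(u)$ is a point, and corresponds to $LK_{pol}\,a_u\,LK_{pol}$. Each non-empty $\Red_\nu(u)$ is a complex manifold of dimension $\la2\rho,\nu\ra$.
\item Suppose that $\hg\in\cG_{pol}(q)$ corresponds to a $\nu$-reduction, and that $\hg=k_1a_uk_2$ with $k_i\in LK_{hol}$. Then $\pole_V(\eta(\hg)^n)=n\mu_V(\nu)+O(1)$ for every $V$, and as $z\to0$
$$
\log\|k_1(z)\|_V=\mu_V(\nu)\frac{\log^2|z|}{4\log q}+O(\log|z|).
$$
The same formula holds for $k_2^{-1}$.
\item If $\Red_\nu(u)\ne\emptyset$, then $\nu$ is the Newton point of an element of $\Waff$. The converse holds if no root takes an integral value on $u$. If $G$ is not abelian, then for every $u$ infinitely many $\Red_\nu(u)$ are non-empty.
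\end{enumerate}
\end{Thm}

Thus $\hg$ has a polynomial Cartan decomposition if and only if the powers of $\eta(\hg)$ have poles of bounded order. For non-abelian $G$, every holomorphic double coset contains families of polynomial ones of arbitrarily large dimension.

\subsection{Example}
Let $G=SL(2)$. The polynomial double cosets which lie in the holomorphic double coset of $(1,q)$, other than that of $(1,q)$ itself, correspond to the non-constant elliptic functions $E\to\mathbb P^1$ modulo $SU(2)$.

For an explicit counterexample take $g=\mat1{1+z}01$. The loop part of $\eta(g,q)$ is $(pz)^{-1}\mat1010+O(1)$. So $\eta(g,q)^n$ has a pole of order $n$, and $(g,q)$ has no polynomial Cartan decomposition.

\subsection{Loops of restricted growth}
It is natural to ask how far $LG_{pol}$ has to be completed. By a \emph{growth class} we mean a set $\Omega$ of convex non-decreasing functions $[0,\infty)\to[0,\infty)$ which contains $1+t$ and is closed under addition and under $\omega(t)\mapsto\omega(t+1)$. Let $LG_\Omega$ consist of the $g\in LG_{hol}$ such that
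$$
\log\|g(z)\|\le\omega(|\log|z||)\quad\text{on $\CC^*$, for some }\omega\in\Omega .
$$
This is a group, stable under $*$ and loop rotation, so $\cD_\Omega$ is defined. The smallest class gives $LG_{pol}$ and the largest gives $LG_{hol}$.

\begin{Thm}\label{T:growth}
Assume that $G$ is not abelian. The map $\cD_\Omega\to\cD_{hol}$ is bijective if and only if, for every $\omega\in\Omega$, the function $t\mapsto\int_0^t\omega$ is majorized by a member of $\Omega$.
\end{Thm}

For example, the Cartan decomposition holds for the group of loops such that $\log\|g(z)\|\le C(1+|\log|z||)^N$ for some $C,N$. It fails for every smaller $LG_\Omega$.

\subsection{Kac--Moody groups}\label{SS:KM}
The next result puts no restriction on the loop rotation. Let $\cH$ be either $\cG_{pol}$ or a minimal complex Kac--Moody group, attached to any generalized Cartan matrix. In the second case $*$ is the anti-involution defining the unitary form $\cK$ of \cite{KP}; in the first, $\cK=\cK_{pol}$. Let $\cB$ be the standard Borel subgroup. For $\cG_{pol}$ it consists of the $(g,q')$ with $g\in G(\CC[z])$ and $g(0)\in B$. Let $\cU^-$ be the unipotent radical of $\cB^*$, and $\hA$ the positive real part of the torus $\cB\cap\cB^*$.

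For $\cG_{pol}$ put $\cW=\hW$ and $\cW^0=\Waff$. In the Kac--Moody case let $\cW=\cW^0$ be the Weyl group. An element $w\in\cW^0$ is \emph{straight} if $\ell(w^n)=n\ell(w)$ for all $n\ge1$. Set
$$
\cU_w=\cU^-\cap\cB w\cB .
$$
This is a non-empty open subset of the Schubert cell $\cB w\cB/\cB\simeq\CC^{\ell(w)}$.

\begin{Thm}\label{T:KM}
Let $w$ run through any set of representatives of the straight elements of $\cW^0$ modulo $\cW$-conjugacy. Then
$$
\cH=\bigsqcup_w\ \cK\,\cU_w\,\hA\,\cK .
$$
\end{Thm}

The term $w=1$ is $\cK\hA\cK$. When $\cW^0$ is finite it is the only term, and we recover the classical decomposition. For $\cG_{pol}$, the elements of $\cG_{pol}(q)$ in the term indexed by $w$ have $\nu=\nu_w$.

\subsection{Remarks}

1) Horn \cite{Ho} proved that $\cH\ne\cK\hA\cK$ for Kac--Moody groups with infinite Weyl group. He also used straight elements, and his affine example is the matrix $g$ above with trivial loop rotation. His note does not describe the remaining double cosets.

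2) The use of $\eta$ and of the curve $E$ comes from \cite{BK}; see also \cite{BG}. Proposition~\ref{P:RH} is the local Riemann--Hilbert correspondence for $q$-difference modules of van der Put--Reversat \cite{PR} and Ramis--Sauloy--Zhang \cite{RSZ}, in the form given to it by Kontsevich and Soibelman (see \cite{Mo,RH}). We include a proof because we need the estimates in it. Growth of type $\exp(c\log^2|z|)$ is classical for $q$-difference equations \cite{Ra}. Proposition~\ref{P:newton} is modelled on He's description of $\sigma$-conjugacy classes \cite{He}, and we claim no novelty for it.

3) Two points are left open. We do not list the $\nu$ with $\Red_\nu(u)\ne\emptyset$ when $u$ lies on an affine wall. Also, the normal form in Theorem~\ref{T:KM} is not unique within a term, so we have an exact parametrization only for loop groups with $|q|\ne1$.

\subsection{Real and twisted variant}
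Let $\Gamma\subset O(2)$ be a finite group. It acts on $\CC$ by rotations and reflections. Suppose that it also acts on $K$ by automorphisms. Extend this action to $G$, holomorphically for rotations and antiholomorphically for reflections, and put $(\gamma g)(z)=\gamma(g(\gamma^{-1}z))$. This action commutes with $*$ and with $(1,q)$.

For a group of rotations the invariants form a twisted loop group. For $\Gamma=\{1,z\mapsto\bar z\}$ one obtains $G_\RR(\RR[z,z^{-1}])$ and its completions, where $G_\RR$ is an arbitrary real form of $G$.

Put $\cD_{\bullet,\Gamma}=LK_\bullet^\Gamma\backslash\cG_\bullet(q)^\Gamma/LK_\bullet^\Gamma$. Let $\gra_\Gamma$ be a maximal abelian subspace of $\grp^\Gamma$. Let $\hW_\Gamma$ be the group of transformations $u\mapsto kuk^{-1}-zk'k^{-1}$ of $\gra_\Gamma$, where $k$ runs over the elements of $LK_{hol}^\Gamma$ for which this formula preserves $\gra_\Gamma$. For trivial $\Gamma$ these are $\gra$ and $\hW$.

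\begin{Thm}\label{T:real}
\begin{enumerate}
\item The map $u\mapsto a_u$ induces a bijection $\gra_\Gamma/\hW_\Gamma\to\cD_{hol,\Gamma}$.
\item The fiber of $\cD_{pol,\Gamma}\to\cD_{hol,\Gamma}$ over the class of $a_u$ is in canonical bijection with $\big(\bigsqcup_\nu\Red_\nu(u)\big)^\Gamma/K_u^\Gamma$.
\item If $\gra_\Gamma$ is not central in $\grg$, the criterion of Theorem~\ref{T:growth} holds for the map $\cD_{\Omega,\Gamma}\to\cD_{hol,\Gamma}$.
\end{enumerate}
\end{Thm}

A real version of (1) is mentioned without details in \cite{BK}.

\subsection{Organization of the paper}
Section~\ref{S:loops} contains two lemmas on holomorphic loops. Section~\ref{S:ell} relates meromorphic loops to reductions of bundles on $E$. Theorem~\ref{T:KM} is proved in Section~\ref{S:KM}, Theorems~\ref{T:main} and \ref{T:growth} in Section~\ref{S:proof}, and Theorem~\ref{T:real} in Section~\ref{S:real}.

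\section{Some statements about holomorphic loops}\label{S:loops}

Let $\cO$ be the ring of convergent power series in $z$ and $F$ its field of fractions. Let $\cR\supset F$ be the ring of germs at $0$ of holomorphic functions on punctured discs. We call $(h,p)$ \emph{meromorphic} if $h\in G(F)$.

\begin{Lem}\label{L:iw}
\begin{enumerate}
\item Every $f\in G(\cR)$ is uniquely a product $bk$ with $b\in G(\cO)$, $b(0)\in\exp\grp$ and $k\in LK_{hol}$.
\item The map $LK_{pol}\backslash LK_{hol}\to G(F)\backslash G(\cR)$ is bijective.
\item If $\hg\in\cG_{hol}(q)$ and $\eta(\hg)$ is meromorphic, then $\hg\in\cG_{pol}(q)LK_{hol}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Use $f$ to glue the trivial bundles on a small disc and on $\CC^*$. A holomorphic $G$-bundle on $\CC$ is trivial, so $f\in G(\cO)f'$ with $f'\in LG_{hol}$. By the Iwasawa decomposition of smooth loops \cite[Chapter 8]{PS}, we have $f'|_{S^1}=b'k$, where $k$ takes values in $K$ and $b'$ extends to a holomorphic map from the unit disc to $G$. Then $k$ is holomorphic for $0<|z|<1$, and extends to $\CC^*$ by reflection. An element of $LK_{hol}\cap G(\cO)$ is holomorphic on $\mathbb P^1$, hence lies in $K$. Together with $G=\exp(\grp)K$, this gives (1).

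In the same way $LK_{hol}\cap G(F)=LK_{pol}$, and (2) follows.

For (3) write $\hg=(1,q)bk$ as in (1); here $b$ is holomorphic on $\CC$. The hypothesis says that $bb^*\in G(F)$. So $b^*$ is meromorphic at $0$, which means that $b$ is meromorphic at $\infty$. Hence $b$ is polynomial.
\end{proof}

\subsection{Connections on the circle}
Let $\cC$ be the space of holomorphic maps $\xi:\CC^*\to\grg$ with $\xi(S^1)\subset\grp$. The group $LK_{hol}$ acts on it by $k\cdot\xi=k\xi k^{-1}-zk'k^{-1}$. Let $Y$ be a $G$-valued solution of $zY'=-\xi Y$ on the universal cover of $\CC^*$, and put
$$
e_q(\xi)=(Y(z)Y(qz)^{-1},q)\in\cG_{hol}(q).
$$
This does not depend on $Y$. We have $e_q(k\cdot\xi)=ke_q(\xi)k^{-1}$, and $e_q(u)=a_u$ for constant $u$.

\begin{Lem}\label{L:polar}
The map $\cC\times LK_{hol}\to\cG_{hol}(q)$, $(\xi,k)\mapsto e_q(\xi)k$, is bijective. For $u\in\grp$, the centralizers of $a_u$ and of $a_u^2$ in $LK_{hol}$ both equal the stabilizer of $u\in\cC$. This stabilizer consists of the loops $z^{-u}cz^u$, where $c\in K$ commutes with $e^{2\pi iu}$.
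\end{Lem}

\begin{proof}
Surjectivity follows from \eqref{E:BK}.

Given $\xi$, choose $Y$ with values in $K$ along the unit circle, and write its monodromy as $e^{-2\pi iu}$ with $u\in\grp$. Then $k=Yz^u$ lies in $LK_{hol}$, and $\xi=k\cdot u$. It follows that $\eta(e_q(\xi))=e_p(\xi)$. So for injectivity it suffices to show that $ke_p(u_1)k^{-1}=e_p(u_2)$ implies $k\cdot u_1=u_2$.

Expand $k=\sum k_mz^m$ in a faithful representation. The assumption reads $k_mp^{u_1}=p^{u_2+m}k_m$. Since $u_1,u_2$ are Hermitian, this gives $k_mu_1=(u_2+m)k_m$, that is, $k\cdot u_1=u_2$. The remaining statements follow by taking $u_1=u_2$ and solving the equation $k\cdot u=u$.
\end{proof}

\section{Meromorphic loops and bundles on elliptic curves}\label{S:ell}

\subsection{Difference modules}
A \emph{difference module} is a finite-dimensional $F$-vector space $M$ with an additive bijection $\Phi$ such that $\Phi(fm)=f(pz)\Phi(m)$. It is \emph{pure of slope} $\lambda\in\QQ$ if, for some $r\ge1$ with $r\lambda\in\ZZ$, it has a basis $e$ (written as a row) such that
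\begin{equation}\label{E:pure}
\Phi^re=z^{-r\lambda}eC,\qquad C\in GL_n(\cO).
\end{equation}
We use the slope filtration theorem (\cite{Sau}, \cite[\S\S1.3--1.4]{PR}; the operator in \cite{PR} is our $\Phi^{-1}$): \emph{every $M$ has a finite increasing filtration by submodules $M_{\le\lambda}$ such that $\gr_\lambda M$ is pure of slope $\lambda$}. There are no non-zero morphisms between pure modules of different slopes, and tensor products of pure modules are pure. So this filtration is unique, functorial, and compatible with tensor products and duals.

Let $\lambda'$ and $\lambda''$ be the smallest and the largest slope of $M$. Lift bases of the graded pieces which satisfy \eqref{E:pure} with a common $r$, and multiply the $j$-th block by $z^{jN}$ with $N\gg0$. The off-diagonal blocks of $\Phi^{\pm r}$ become divisible by a high power of $z$. Hence the $\cO$-span $L$ of this basis satisfies
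\begin{equation}\label{E:lattice}
\Phi^{-r}L\subset z^{r\lambda'}L,\qquad \Phi^rL\subset z^{-r\lambda''}L .
\end{equation}
The second inclusion, together with \eqref{E:pure} for the top quotient, shows that in any fixed basis
\begin{equation}\label{E:pole}
\text{the matrix of $\Phi^n$ has a pole of order }n\lambda''+O(1).
\end{equation}

\subsection{Meromorphic structures}
Let $\cV$ be a vector bundle on $E$. The germs at $0$ of holomorphic sections of its pull-back to $\CC^*$ form a free $\cR$-module $\widetilde\cV$, with the operator $(\Phi s)(z)=s(pz)$. A \emph{meromorphic structure} on $\cV$ is a $\Phi$-stable $F$-subspace $M\subset\widetilde\cV$ spanned by an $\cR$-basis. It is a difference module. The submodules $M_{\le\lambda}$ span $\Phi$-stable subbundles near $0$, which descend to subbundles $\cV_{\le\lambda}\subset\cV$.

Choose Hermitian metrics on all bundles on $E$, and put
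$$
t=-\log|z|,\qquad \tau=\frac{t^2}{2\log p}.
$$
We say that $s\in\widetilde\cV$ is \emph{$\lambda$-bounded} if $\log|s(z)|\le-\lambda\tau+O(t)$ as $z\to0$. This condition is invariant under $\Phi^{\pm1}$ and under multiplication by $F$.

Suppose that $e(p^{-r}z)=z^{r\lambda}e(z)C(z)$ for a matrix $C$ over $\cO$. Iterating $n$ times, with $z$ in a fixed small compact annulus, we get
$$
\log|e(p^{-rn}z)|\le-\tfrac12\lambda r^2n^2\log p+O(n).
$$
So the members of $e$ are $\lambda$-bounded. If $e$ is an $\cR$-basis satisfying \eqref{E:pure}, this applies also to the dual basis, with $-\lambda$ in place of $\lambda$. We then obtain
\begin{equation}\label{E:size}
\log\Big|\sum v_ie_i(z)\Big|=\log|v|-\lambda\tau+O(t),
\end{equation}
uniformly in $v\in\CC^n\setminus0$. In particular, the $F$-span of $e$ is exactly the set of $\lambda$-bounded sections.

\begin{Prop}\label{P:RH}
The map $M\mapsto(\cV_{\le\lambda})$ is a bijection between meromorphic structures on $\cV$ and finite filtrations by subbundles whose non-zero pieces $\gr_\lambda\cV$ are semi-stable of slope $\lambda$. It is compatible with tensor products. A map of bundles preserves the meromorphic structures if and only if it preserves the filtrations.
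\end{Prop}

\begin{proof}
\emph{Step 1. If $M$ is pure of slope $\lambda$, then $\cV$ is semi-stable of slope $\lambda$.}
Let $\cV'\subset\cV$ be a subbundle of rank $l$ and degree $d$. Like any line bundle of degree $d$, the bundle $\det\cV'\subset\bigwedge^l\cV$ has a frame $\epsilon$ with $\Phi\epsilon=cz^{-d}\epsilon$, $c\in\CC^*$. By \eqref{E:size}, the coordinate vector of $\epsilon$ in a basis of $\bigwedge^lM$ has size $\exp((l\lambda-d)\tau+O(t))$. It cannot vanish to infinite order at $0$, so $d\le l\lambda$. Applying this also to the dual bundle, we see that $\cV$ has slope $\lambda$.

\emph{Step 2. The filtration determines $M$.} We claim that
$$
M=\{s\in\widetilde\cV\mid\text{the image of $s$ in $\cV/\cV_{<\lambda}$ is $\lambda$-bounded for every }\lambda\}.
$$
The inclusion $\subset$ follows from \eqref{E:lattice} for $M/M_{<\lambda}$. Conversely, let $s$ satisfy these bounds. By \eqref{E:size} its image in the top quotient comes from an element of $M$. Subtract this element, and use induction on the length of the filtration.

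This proves injectivity, and shows that filtered maps preserve meromorphic structures. The other compatibilities are properties of the slope filtration. It remains to prove surjectivity.

\emph{Step 3. Semi-stable bundles.} Let $\cV$ be semi-stable of slope $\lambda=d/r$. Its pull-back to $\CC^*/p^{r\ZZ}$ is semi-stable of slope $d$. By Atiyah's classification \cite{At}, a semi-stable bundle of degree $0$ has a constant multiplier. So $\widetilde\cV$ has a basis satisfying \eqref{E:pure} with \emph{constant} $C$. Its $F$-span is the set of $\lambda$-bounded sections. It is therefore $\Phi$-stable, and is the required structure.

\emph{Step 4. Extensions.} Let $0\to\cV'\to\cV\to\cV''\to0$, where $\cV''$ is the top quotient. By induction we have structures $M'$ and $M''$. Then $N=\Hom_F(M'',M')$ is a meromorphic structure on $\cE=\mathcal{H}om(\cV'',\cV')$, and its slopes are negative.

Choose an $\cR$-linear splitting $\sigma:\widetilde\cV''\to\widetilde\cV$, and put $c=\Phi\sigma\Phi^{-1}-\sigma\in\widetilde\cE$. If $c\in N$, then $M'\oplus\sigma(M'')$ is the required structure. Adding $v\in\widetilde\cE$ to $\sigma$ changes $c$ by $(\Phi-1)v$. So it is enough to prove that
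$$
\widetilde\cE=N+(\Phi-1)\widetilde\cE .
$$
This property passes to extensions, so we may assume that $N$ is pure of slope $-d/r<0$. By Steps 1--3 we may then take $N=F^n$ and $\Phi^rv=z^dCv(p^rz)$ with $C$ constant. The quotient $\cR^n/\cO^n$ consists of the series $\sum_{m\ge1}c_mz^{-m}$ for which $\sum|c_m|R^m$ is finite for all $R$. In this norm $\Phi^r$ has norm at most $\|C\|R^{-d}$, which is less than $1$ for large $R$. Hence $\Phi^r-1$ is invertible on $\cR^n/\cO^n$. Since $\Phi-1$ divides $\Phi^r-1$, we are done.
\end{proof}

\subsection{Principal bundles}
For $u\in\grp$ put
$$
\cM(u)=G(F)\backslash\{f\in G(\cR)\mid fa_u^2f^{-1}\text{ is meromorphic}\}.
$$

\begin{Prop}\label{P:G}
There is a canonical $K_u$-equivariant bijection $\cM(u)\simeq\bigsqcup_\nu\Red_\nu(u)$. If $f$ corresponds to a $\nu$-reduction, then for every $V$
$$
\pole_V(fa_u^{2n}f^{-1})=n\mu_V(\nu)+O(1),\qquad
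\log\|f(z)\|_V=\mu_V(\nu)\tau+O(t).
$$
\end{Prop}

\begin{proof}
For $\cV=(\cP_u)_V$ we have $\widetilde\cV=V\otimes\cR$ and $\Phi s=p^us(pz)$. An element of $\cM(u)$ gives meromorphic structures $M_V=f^{-1}(V\otimes F)$, which are functorial in $V$ and compatible with tensor products.

Conversely, such a family is a fiber functor on the representations of $G$ with values in $F$-vector spaces. The field $F$ is perfect of cohomological dimension $1$, and $G$ is connected. So every $G$-torsor over $F$ is trivial \cite[Theorem 1.9]{St1}, and our fiber functor is isomorphic to the standard one. Extending such an isomorphism to $\cR$ gives an element $f^{-1}\in G(\cR)$ with $M_V=f^{-1}(V\otimes F)$. The coset $G(F)f$ is uniquely determined.

By Proposition~\ref{P:RH}, these families are the same as functorial, tensor-compatible filtrations of the bundles $(\cP_u)_V$ with $\gr_\lambda$ semi-stable of slope $\lambda$. At each point of $E$ such a filtration is defined by a rational cocharacter \cite[IV.2]{Saa}. Its dominant conjugate $\nu$ is determined by the ranks of the graded pieces, so it does not depend on the point. Since $G/P_\nu$ embeds in a flag variety of a faithful representation, we obtain a holomorphic reduction to $P_\nu$. This establishes the bijection.

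The extreme slopes of $M_V$ are $\lambda''=\mu_V(\nu)$ and $\lambda'=-\mu_{V^*}(\nu)$. So the first formula is \eqref{E:pole}.

For the second, note that $v\mapsto\big||z|^uv\big|$ is a metric on $(\cP_u)_V$, and differs from the norm of $V$ by factors $e^{O(t)}$. By \eqref{E:lattice} all elements of $M_V$ are $\lambda'$-bounded. By \eqref{E:size} this bound is attained by a non-zero element of $(M_V)_{\le\lambda'}$. Hence $\log\|f(z)^{-1}\|_V=\mu_{V^*}(\nu)\tau+O(t)$. Now replace $V$ by $V^*$.
\end{proof}

\section{Proof of Theorem~\ref{T:KM}}\label{S:KM}

\subsection{}
We use the notation of \ref{SS:KM}. We have the Bruhat decomposition $\cH=\bigsqcup_{v\in\cW}\cB v\cB$ and the Iwasawa decompositions $\cH=\cK\cB=\cU^-\hA\cK$. For the latter see \cite{KP}, \cite[\S3]{Ho}, or Lemma~\ref{L:iw} in the case of $\cG_{pol}$. Recall also:
\begin{itemize}
\item[$(*)$] If $\ell(vv')=\ell(v)+\ell(v')$, then $\cB v\cB v'\cB=\cB vv'\cB$. Otherwise this product is a union of double cosets of length less than $\ell(v)+\ell(v')$. In all cases the lengths which occur are at least $|\ell(v)-\ell(v')|$.
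\end{itemize}
In particular $\cU_w$ contains a product of non-trivial elements of negative simple root subgroups, taken along a reduced word for $w$.

A \emph{cyclic shift} replaces $w=w_1w_2$, where $\ell(w)=\ell(w_1)+\ell(w_2)$, by $w_2w_1$. We need two theorems of Marquis on an arbitrary Coxeter group $\cW^0$.
\begin{itemize}
\item[(M1)] Suppose that no sequence of cyclic shifts shortens $w$, and that $w$ is not straight. Then some sequence of cyclic shifts takes $w$ to an element $w_In$, where $\cW^0_I$ is a finite standard parabolic subgroup, $w_I\in\cW_I^0$, the element $n$ permutes the simple roots in $I$, and $\ell(n)<\ell(w)$ \cite[Theorem D, Lemma 2.1]{M1}.
\item[(M2)] Two conjugate straight elements are related by a sequence of length-preserving cyclic shifts \cite[Theorem A]{M2}.
\end{itemize}
Let $\cH(w)$ be the set of elements of $\cH$ which are conjugate into $\cB w\cB$.

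\begin{Prop}\label{P:newton}
Every element of $\cB\cW^0\cB$ lies in $\cH(w)$ for some straight $w$. Let $w,w'$ be straight. Then $\cH(w)=\cH(w')$ if they are $\cW$-conjugate, and $\cH(w)\cap\cH(w')=\emptyset$ otherwise.
\end{Prop}

\begin{proof}
Consider a cyclic shift $w_1w_2\mapsto w_2w_1$. By $(*)$, every element of $\cB w_1w_2\cB$ is conjugate to an element of $\cB w_2\cB w_1\cB$. So $\cH(w_1w_2)=\cH(w_2w_1)$ if the shift preserves the length. If it does not, then $\cH(w_1w_2)$ is covered by the sets $\cH(v)$ with $v\in\cW^0$ shorter than $w_1w_2$. Elements of $\cW$ of length $0$ normalize $\cB$. Hence (M2) shows that $\cH(w)=\cH(w')$ for $\cW$-conjugate straight elements.

Given $x\in\cB\cW^0\cB$, choose $w\in\cW^0$ of minimal length with $x\in\cH(w)$. No sequence of shifts shortens $w$. If $w$ is not straight, then by (M1) we may assume that $x\in\cB w_In\cB$. Let $L\ltimes\cU_I$ be the parabolic subgroup of type $I$, where $L$ is connected reductive. A representative $\dot n$ of $n$ normalizes $L$ and its Borel subgroup $B_L=L\cap\cB$. So $x\in\cU_I\,l\dot n\,\cU_I$ for some $l\in L$.

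Every automorphism of $L$ preserves a Borel subgroup \cite[Theorem 7.2]{St2}. Let $yB_Ly^{-1}$, $y\in L$, be preserved by $\Ad(l\dot n)$. Then $y^{-1}l\dot ny\in B_L\dot n$, and so $y^{-1}xy\in\cB n\cB$. This contradicts the minimality of $\ell(w)$.

Finally, suppose that $x\in\cB w\cB$ and $x'=y^{-1}xy\in\cB w'\cB$, with $w,w'$ straight. Define $v_j\in\cW$ by $x^jy=yx'^j\in\cB v_j\cB$. Since $x^j\in\cB w^j\cB$, property $(*)$ shows that $\ell(v_j)-j\ell(w)$ is non-increasing and bounded below. So it is eventually constant, and then $(*)$ gives $v_{j+1}=wv_j$. The same argument on the right gives $v_{j+1}=v_jw'$ for large $j$. Hence $w'=v_j^{-1}wv_j$.
\end{proof}

\subsection{End of the proof}
For $g\in\cH$ we have $\eta(g)\in\cB\cW^0\cB$. Indeed, in the loop case $g$ and $g^*$ have opposite classes in $\pi_1(G)$. By Proposition~\ref{P:newton} it remains to check that
\begin{equation}\label{E:strata}
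\cK\,\cU_w\,\hA\,\cK=\{g\in\cH\mid\eta(g)\in\cH(w)\}.
\end{equation}
For $y\in\cU^-$ and $a\in\hA$ we have $\eta(ya)=ya^2y^*\in y\cB$. This gives the inclusion $\subset$. Conversely, let $\eta(g)\in\cH(w)$. Since $\cH=\cK\cB$, there is $k\in\cK$ with $\eta(kg)=k\eta(g)k^{-1}\in\cB w\cB$. Write $kg=yak'$ with $y\in\cU^-$, $a\in\hA$, $k'\in\cK$. Then $y\in\eta(kg)\cB=\cB w\cB\cap\eta(kg)\cB$, so $y\in\cU_w$. \qed

\section{Proof of Theorems~\ref{T:main} and \ref{T:growth}}\label{S:proof}

\subsection{Parts (1)--(3) of Theorem~\ref{T:main}}\label{SS:123}
The map $\eta$ is injective on $\cG_\bullet(q)/LK_\bullet$, and turns left multiplication by $LK_\bullet$ into conjugation. So the fiber over the class of $a_u$ is the set of $LK_{pol}$-conjugacy classes of those elements $ka_u^2k^{-1}$, $k\in LK_{hol}$, which lie in $\eta(\cG_{pol}(q))$. By Lemma~\ref{L:iw}(3), applied to $ka_u$, these are exactly the meromorphic ones. By Lemma~\ref{L:polar} the fiber is therefore
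$$
LK_{pol}\backslash\{k\in LK_{hol}\mid ka_u^2k^{-1}\text{ is meromorphic}\}/K_u .
$$
By Lemma~\ref{L:iw}(2) this is $\cM(u)/K_u$, and Proposition~\ref{P:G} gives (1).

If $(g,q)=k_1a_uk_2$, then $\eta(g,q)=k_1a_u^2k_1^{-1}$. So we may take $f=k_1$ in Proposition~\ref{P:G}. This gives (3), because $k_2(qz)^{-1}=g(z)^{-1}k_1(z)q^u$.

We turn to (2). We have $P_0=G$, and the coset of $f=1$ has $\nu=0$. This gives the first statement.

The condition defining $\nu$-reductions can be tested on one faithful self-dual representation, since tensor products and direct summands of semi-stable bundles are semi-stable. So $\Red_\nu(u)$ is open in the space of sections of $\cP_u/P_\nu\to E$. The normal bundle of a $\nu$-reduction is $(\cP_u)_\grg/(\cP_u)_{\grg,\le0}$. It is an iterated extension of semi-stable bundles of positive slope, so its $H^1$ vanishes. Hence the space of sections is smooth at this point. Its dimension is the degree of the normal bundle, which is $\sum_{\alpha>0}\la\alpha,\nu\ra=\la2\rho,\nu\ra$.

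\subsection{Part (4) of Theorem~\ref{T:main}}
Let $w$ be straight and $x\in\cH(w)$. Then $x^n$ is conjugate, by an element independent of $n$, into $\cB w^n\cB$. Hence
\begin{equation}\label{E:newton}
\pole_V(x^n)=n\mu_V(\nu_w)+O(1).
\end{equation}
Comparing with part (3) and using \eqref{E:strata}, we see that every $\nu$ which occurs equals $\nu_w$ for some straight $w$. Applying Proposition~\ref{P:newton} and \eqref{E:newton} to a representative of an arbitrary element of $\Waff$, we also see that every Newton point is that of a straight element.

To construct reductions, put $x=a_u^2$. Suppose that $y\in LG_{pol}$ is such that $y_j=x^jyx^{-j}$ tends to $1$ geometrically fast, uniformly on compact subsets of $\CC^*$. Then $f=y_0y_1y_2\cdots$ converges in $LG_{hol}$, and $fxf^{-1}=yx$. So $f$ defines a point of $\cM(u)$. By Proposition~\ref{P:G}, its type $\nu$ can be read off from the poles of $(yx)^n$. Note that $x$ acts on $z^{-m}\grg_\alpha$ by the scalar $p^{\alpha(u)-m}$.

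Assume that no root is integral on $u$. The bundle $\cP_u$ depends, up to isomorphism, only on $\hW u$. So we may assume that $0<\alpha(u)<1$ for all $\alpha>0$. Then $x$ contracts every negative simple affine root subgroup. For a straight $w$, take $y\in\cU_w$ to be a product of elements of these subgroups. Then $yx\in\cB w\cB$, and $\Red_{\nu_w}(u)\ne\emptyset$ by \eqref{E:newton}.

Now let $u$ be arbitrary. Let $\alpha$ be a root and $\varphi:SL(2)\to G$ the corresponding homomorphism. For an integer $m>|\alpha(u)|$ take
$$
y=\varphi\Big(\mat1{z^{-m}}01\mat10{z^{-m}}1\Big).
$$
The $y_j$ converge as required. Each is the image of a matrix whose leading term at $0$ is a non-zero multiple of $z^{-2m}\mat1000$. So $(yx)^nx^{-n}=y_0\cdots y_{n-1}$ is the image of a matrix with a pole of order $2mn$. Hence $\nu$ is the dominant conjugate of $2m\alpha^\vee$, and infinitely many $\nu$ occur. \qed

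\subsection{Theorem~\ref{T:growth}: sufficiency}\label{SS:suff}
Surjectivity is clear from \eqref{E:BK}. Let $\hg=k_1a_uk_2$ lie in $\cG_\Omega(q)$, with $k_i\in LK_{hol}$, and write $\eta(\hg)=(h,p)$. Then $h\in LG_\Omega$ and
\begin{equation}\label{E:h}
h(z)=k_1(z)\,p^u\,k_1(pz)^{-1}.
\end{equation}
So $\log\|k_1(z)\|$ and $\log\|k_1(pz)\|$ differ by at most $\omega(|\log|z||)+C$, for some $\omega\in\Omega$. Summing these inequalities, starting from a compact annulus, we get
$$
\log\|k_1(z)\|\le\frac1{\log p}\int_0^{t+2\log p}\omega\ +C'(1+t),\qquad t=|\log|z||.
$$
Under the hypothesis of the theorem this shows that $k_1\in LK_\Omega$, and then $k_2\in LK_\Omega$ as well. This proves injectivity.

\subsection{Theorem~\ref{T:growth}: necessity}\label{SS:nec}
Fix a non-trivial homomorphism $\varphi:SL(2)\to G$ commuting with $*$, and integers $m\ge0$, $N\ge1$. (Here one may take $m=0$, $N=1$; other values are needed in Section~\ref{S:real}.) Given $\omega\in\Omega$, put $\omega_1(t)=\omega(t)+Nt$ and
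$$
c_j=\inf_{s\ge0}e^{\omega_1(s)-Njs},\qquad \psi(z)=z^m\sum_{j\ge0}c_jz^{Nj}.
$$
Note that $c_0\ge1$. We claim that for $t\ge0$
\begin{equation}\label{E:psi}
e^{\omega(t)}\le e^{-mt}\psi(e^t)\le2e^{\omega_1(t+1)}.
\end{equation}
The upper bound follows by taking $s=t+1$. For the lower bound, let $\beta$ be the right derivative of $\omega_1$ at $t$, and let $j=\lfloor\beta/N\rfloor$. By convexity, for all $s\ge0$,
$$
\omega_1(s)-Njs\ \ge\ \omega_1(t)-\beta t\ \ge\ \omega(t)-Njt .
$$
Thus $c_je^{Njt}\ge e^{\omega(t)}$, which proves the claim.

By \eqref{E:psi}, the loop $g=\varphi\mat1{\psi(z)}01$ lies in $LG_\Omega$. The loop part of $\eta(g,q)$ is
$$
h(z)=\varphi\Big(\mat1{\psi(z)}01\mat10{\psi(1/pz)}1\Big).
$$
For $z=e^t\ge1$ the matrix inside $\varphi$ has positive entries, and its upper left entry is at least $p^{-m}e^{\omega(t)}$. Also $\|\varphi(y)\|$ is at least the norm of the matrix $y$. Therefore
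$$
\log\|h(1)h(p)\cdots h(p^{n-1})\|\ \ge\ \sum_{j<n}\omega(j\log p)-nm\log p .
$$
If $\cD_\Omega\to\cD_{hol}$ is injective, then $(g,q)=k_1a_uk_2$ with $k_i\in LK_\Omega$. By \eqref{E:h} the product on the left equals $k_1(1)p^{nu}k_1(p^n)^{-1}$. Hence
$$
\frac1{\log p}\int_0^{(n-1)\log p}\omega\ \le\ \log\|k_1(p^n)\|+Cn
$$
for all $n\ge1$. So $\int_0^t\omega$ is majorized by a member of $\Omega$. \qed

\section{Proof of Theorem~\ref{T:real}}\label{S:real}

Let $N$ be the number of rotations in $\Gamma$. After rotating the coordinate, we may assume that $\Gamma$ contains $z\mapsto\bar z$ if it contains any reflection. The factorizations in Lemmas~\ref{L:iw}(1) and \ref{L:polar} are unique, so they are $\Gamma$-equivariant. So is the bijection of Proposition~\ref{P:G} for $u\in\grp^\Gamma$, by transport of structure.

\subsection{Part (1)}
By Lemma~\ref{L:polar} we have $\cD_{hol,\Gamma}=\cC^\Gamma/LK_{hol}^\Gamma$. We compute this quotient by an argument familiar from the theory of polar actions (cf.\ \cite{HPTT}).

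Let $\xi\in\cC^\Gamma$, and let $Y:\RR\to K$ be a solution of $zY'=-\xi Y$ along $z=e^{i\theta}$. Let $\widetilde\Gamma$ be the group of isometries of $\RR$ which lift elements of $\Gamma$. For $\gamma\in\widetilde\Gamma$ the function $\gamma(Y(\gamma^{-1}\theta))$ is another solution, so it equals $Y(\theta)c_\gamma$ with $c_\gamma\in K$. The maps $y\mapsto\gamma(y)c_\gamma^{-1}$ define an action of $\widetilde\Gamma$ on $K$ for which $Y$ is equivariant. This action is isometric for a $\Gamma$-invariant bi-invariant metric.

We claim that there is an equivariant geodesic $Y_0:\RR\to K$, possibly constant. Suppose first that $\widetilde\Gamma$ is generated by a translation $\gamma$. Take $y$ minimizing $d(y,\gamma y)$, and join $y$ to $\gamma y$ by a shortest segment. Its translates meet without corners, since otherwise its midpoint would be displaced less than $y$. In the remaining case $\widetilde\Gamma$ is generated by two reflections. Their fixed sets in $K$ are compact submanifolds, and they are non-empty because $Y$ is equivariant. A shortest segment between them is orthogonal to both, so its images under $\widetilde\Gamma$ form a geodesic.

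Write $Y_0=z^{-u}y_0$ with $u\in\grp$. Then $k=YY_0^{-1}$ is $\widetilde\Gamma$-invariant. So $k\in LK_{hol}^\Gamma$ and $\xi=k\cdot u$. In particular $u\in\grp^\Gamma$, and $u$ is $K^\Gamma$-conjugate to an element of $\gra_\Gamma$. This proves surjectivity.

Now suppose that $k\cdot u_1=u_2$, with $u_i\in\gra_\Gamma$ and $k\in LK^\Gamma_{hol}$. Put
$$
\grp_i=\{\xi\in\cC^\Gamma\mid z\xi'+[u_i,\xi]=0\}.
$$
Evaluation at $1$ identifies $\operatorname{Lie}(K_{u_i}^\Gamma)\oplus\grp_i$ with a $*$-stable real subalgebra of $\grg$, together with its Cartan decomposition. An element of $\grp_i$ which commutes with $u_i$ is constant. So $\gra_\Gamma$ is maximal abelian in $\grp_i$. Since $\Ad(k)\grp_1=\grp_2$, the conjugacy of maximal abelian subspaces gives $k_0\in K_{u_2}^\Gamma$ with $\Ad(k_0k)\gra_\Gamma=\gra_\Gamma$. Then $k_0k$ preserves $\gra_\Gamma\subset\cC$ and takes $u_1$ to $u_2$. So $u_2\in\hW_\Gamma u_1$.

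\subsection{Part (2)}
The argument of \ref{SS:123} applies to $\Gamma$-invariants, provided that every $\Gamma$-stable coset $G(F)k$, $k\in LK_{hol}$, meets $LK^\Gamma_{hol}$. By Lemma~\ref{L:iw}(1) it is enough to find an invariant element of $G(\cR)$ in this coset.

Put $c_\gamma=\gamma(k)k^{-1}\in G(F)$. We need $f\in G(F)$ with $\gamma(f)=c_\gamma f$ for all $\gamma$, since then $f^{-1}k$ is invariant. The extension $F/F_0$, where $F_0=F^\Gamma$, is Galois with group $\Gamma$. Our equations define a torsor $X$ under an $F_0$-form of $G$, and $k$ is a point of $X$ with values in $\cR^\Gamma$. We must show that $X(F_0)\ne\emptyset$.

If $\Gamma$ consists of rotations, then $F_0$ is the field of convergent Laurent series in $y=z^N$, and \cite[Theorem 1.9]{St1} applies.

Otherwise $F_0$ and $\cR^\Gamma$ consist of the series in $y$ with real coefficients. The field $F_0$ then has two orderings, given by the sign for small $y>0$ and for small $y<0$. Write $X$ as an affine variety given by equations over $F_0$. Specializing the point $k$, we see that these equations have real solutions for all small real $y\ne0$. By the Tarski--Seidenberg theorem, solvability in a real closed field depends only on the signs of finitely many polynomials in the coefficients. So $X$ has points over both real closures of $F_0$.

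We conclude by Scheiderer's Hasse principle \cite{Sch}: if $F_0$ is perfect and $F_0(\sqrt{-1})$ has cohomological dimension at most $1$, then a torsor under a connected linear $F_0$-group which has a point over every real closure has an $F_0$-point.

\subsection{Part (3)}
Sufficiency follows from part (1) and \ref{SS:suff}.

For necessity, let $\grg_m$ be the real space of those $X\in\grg$ for which $z^mX$ is $\Gamma$-invariant. These spaces depend only on $m$ modulo $N$, span $\grg$ over $\CC$, and are stable under $\gra_\Gamma$. Moreover $\grg_m^*=\grg_{-m}$. Since $\gra_\Gamma$ is not central, for some $m\ge0$ there is a non-zero $X\in\grg_m$ of non-zero $\gra_\Gamma$-weight $\alpha$.

The element $H=[X,X^*]$ lies in $\grp^\Gamma$ and commutes with $\gra_\Gamma$, so it lies in $\gra_\Gamma$. In a faithful representation we have $\operatorname{tr}(Hv)=\alpha(v)\operatorname{tr}(XX^*)$ for $v\in\gra_\Gamma$. Hence $H\ne0$ and $\alpha(H)>0$. After rescaling $X$, the triple $(X,H,X^*)$ defines a homomorphism $\varphi:SL(2)\to G$ commuting with $*$. The loop $g=\exp(\psi(z)X)$ of \ref{SS:nec} is then $\Gamma$-invariant, and the argument given there applies. \qed

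\end{document}
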